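\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title[Splice diagram equations for universal abelian covers]
{Splice diagram equations for universal abelian covers of graph manifolds}
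\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedersen showed that the universal abelian cover of a rational homology
sphere graph manifold depends only on its splice diagram. We show that this
cover is always the link of a system of real polynomial equations read off
from the diagram. For a singularity link satisfying the semigroup condition
one may use the splice diagram equations of Neumann and Wahl, with no
congruence condition. This proves a conjecture stated by Wahl. We also prove
a converse to Pedersen's theorem, and show that the cover of a singularity
link need not be the link of a complex complete intersection.
\end{abstract}
\maketitle

\section{Introduction}

A graph manifold is a $3$-manifold built from Seifert fibered pieces glued
along tori. Links of normal complex surface singularities are the basic
examples. When a graph manifold $M$ is a rational homology sphere, its pieces
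are arranged along a tree, and this tree with certain weights and signs is
the splice diagram $\Gamma(M)$. The diagram determines $M$ if $H_1(M)=0$
\cite{EN}, but in general it does not. Pedersen proved in \cite{Ped} that it
does determine the universal abelian cover $\wt M$. Our aim is to say which
manifold this cover is, by giving equations for it. All $3$-manifolds are
oriented, and the homeomorphisms in our statements preserve orientation.

For Seifert fibered singularity links, $\wt M$ is the link of a Brieskorn
complete intersection \cite{Neu83}. Neumann and Wahl \cite{NW} generalized
these to \emph{splice diagram equations}, which exist when $M$ is a
singularity link and $\Gamma(M)$ satisfies the \emph{semigroup condition}.
Under an additional \emph{congruence condition} they can be chosen
equivariant for an action of $H_1(M)$, and then their link is $\wt M$. It is
conjectured in \cite[Section 5]{Wahl} that the link is $\wt M$ without the
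congruence condition. The closest result known to us is Pedersen's treatment
of diagrams with two nodes \cite{PedOrb}. He finds an orbifold with the same
diagram which satisfies a congruence condition, and notes that he could not
extend this to more nodes. We prove the conjecture in general.

\begin{mainthm}\label{thm1}
Let $M$ be a rational homology sphere singularity link whose splice diagram
satisfies the semigroup condition. For every choice of admissible monomials,
coefficients and higher order terms, the link of the splice diagram equations
is homeomorphic to $\wt M$.
\end{mainthm}

Pedersen's theorem needs neither the semigroup condition nor a singularity.
Both hypotheses can be removed from Theorem \ref{thm1} as well, if the
monomials may contain the conjugates of the variables. We call the resulting
equations \emph{mixed splice equations}, see Definition \ref{mixed}. They are
written down from the splice diagram alone, and the holomorphic ones are
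exactly those of Neumann and Wahl.

\begin{mainthm}\label{thm2}
Let $M$ be any rational homology sphere graph manifold. Then $\Gamma(M)$ has
systems of mixed splice equations. Each of them defines an isolated
singularity of real dimension $4$ whose link is homeomorphic to $\wt M$.
There is a polynomial such system for which $\Hom(H_1(M),S^1)$ acts freely on
the link by diagonal matrices, with quotient $M$.
\end{mainthm}

The manifold $\wt M$ does not determine $\Gamma(M)$. For instance the
Brieskorn links $\Sigma(2,9,18)$ and $\Sigma(3,5,15)$ are homeomorphic
\cite{Mil}. But Pedersen's theorem becomes an equivalence when one keeps track
of the singular fibers.

\begin{mainthm}\label{thm3}
Two rational homology sphere graph manifolds $M$ and $M'$ have the same splice
diagram if and only if their singular fibers can be oriented and numbered
$K_1,\dots,K_n$ and $K'_1,\dots,K'_n$ so that some homeomorphism
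$\wt M\to\wt M'$ takes the oriented preimage of each $K_j$ to that of $K_j'$.
\end{mainthm}

One may ask if the conjugates are really needed when $M$ is a singularity
link. Sometimes they are, although the semigroup condition is not the exact
dividing line. The first part of the next theorem answers Question (a) of
\cite[Section 3]{Wahl}.

\begin{mainthm}\label{thm4}
\textup{(a)} There is an integer homology sphere singularity link $M=\wt M$
which is not the link of any complex isolated complete intersection.

\textup{(b)} There is a rational homology sphere singularity link which fails
the semigroup condition, and whose universal abelian cover is the link of the
hypersurface $x^3+(y^3+z^5)^4+z^{28}=0$.
\end{mainthm}

Section \ref{pre} contains the definitions. In Section \ref{model} we build a
manifold $\Sigma$ from the phases of the monomials, and show by a deformation
that it does not depend on which monomials are used. This step replaces the
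congruence condition. In Section \ref{link} we identify $\Sigma$ with the link
of the equations. In Section \ref{cover} we identify it with $\wt M$, which
proves the first two theorems. The other two are proved in Sections
\ref{converse} and \ref{examples}. We use neither Pedersen's theorem nor the
plumbing algorithm derived from it in \cite{PedAlg}.

Several of our tools come from earlier work. The $1$-manifolds $C_{ve}$ below
are modeled on the end curves of \cite{NW}, and the diagonal action is the one
used there. The space $\U$ of Section \ref{link} is a real oriented blowup
attached to the fan found by Cueto, Popescu-Pampu and Stepanov \cite{CPS1},
who use such blowups for integer homology sphere links in \cite{CPS2}. The use
of separate radial and polar weights comes from the theory of mixed
polynomials \cite{RSV,Oka}.

\section{Preliminaries on Splice Diagrams}\label{pre}

Let $\Gamma$ be a finite tree whose vertices are \emph{leaves}, of valence
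one, and \emph{nodes} $v$, of valence $\delta_v\geq3$. We assume that there is
a node, and write $n$ for the number of leaves, so that
$\sum_v(\delta_v-2)=n-2$. An edge between two nodes is \emph{internal}. If $v$
is any vertex and $e$ is an edge at $v$, the \emph{branch} $(v,e)$ is the
component of $\Gamma-\{v\}$ containing $e$. Its set of leaves is $W_{ve}$.

A rational homology sphere graph manifold $M$ is cut by tori $T_e$ into
pieces indexed by the vertices of such a tree. The piece $M_v$ of a node is
the product of a sphere with $\delta_v$ holes and a circle, the fiber $F_v$.
The piece $M_w$ of a leaf is a solid torus with core $K_w$. Let $M_{ve}$ be
the union of the pieces in the branch $(v,e)$. The \emph{splice diagram}
records for each node $v$ and edge $e$ at $v$ the order of
$H_1(M_{ve})/\langle F_v\rangle$, with $0$ standing for infinite order. It
also records the sign $\varepsilon_v$ of the linking number of two fibers of
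$M_v$, whenever this number is not zero.

The diagram $\Gamma(M)$ of \cite{Ped} comes from the JSJ decomposition, with
orientable bases, and the $K_w$ are then the singular fibers. This
decomposition is \emph{reduced}: on every $T_e$ the fibers from the two sides
have nonzero intersection number, where for a solid torus we use the meridian
in place of the fiber. We need reducedness only for Theorem \ref{thm3}.
Elsewhere any decomposition will do, so for example a lens space can be given
a node by adding leaves of weight one.

A \emph{weighting} $d$ assigns an integer $d_{ve}$ to each node $v$ and edge
$e$ at $v$. It is \emph{nondegenerate} if at most one weight at each node is
zero. It is a \emph{signing} of a splice diagram if the $|d_{ve}|$ are the
weights of the diagram and each nonzero product $\prod_e d_{ve}$ has sign
$\varepsilon_v$.

A weighting gives a vector $\lambda_{ve}\in\Z^{W_{ve}}$ for every branch. If
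$e$ leads from $v$ to a leaf, then $\lambda_{ve}=1$. If it leads to a node
$u$, then
\begin{equation}\label{lambda}
\lambda_{ve}|_{W_{uf}}=\Big(\prod_{g\neq e,f}d_{ug}\Big)\lambda_{uf}
\qquad\text{for each edge $f\neq e$ at $u$.}
\end{equation}
The entries are the numbers $\ell'_{vw}$ of \cite{NW}. By induction, $d$ is
nondegenerate if and only if all the vectors $\lambda_{ve}$ are nonzero.

A \emph{system of exponents} $b$ consists of a vector $b_{ve}\in\Z^{W_{ve}}$
for each node $v$ and edge $e$ at $v$. It is \emph{admissible} for $d$ if
\begin{equation}\label{adm}
b_{ve}\cdot\lambda_{ve}=d_{ve}\qquad\text{for all }v,e .
\end{equation}
Every $b$ is admissible for exactly one weighting, since \eqref{lambda} and
\eqref{adm} define $d$ by induction on the size of the branch. For a positive
weighting, the \emph{semigroup condition} says that there is an admissible $b$
with nonnegative entries.

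For a branch $(v,e)$ we define a matrix $R_{ve}(b)$ with columns indexed by
$W_{ve}$. For each node $y$ of the branch, let $f_0,\dots,f_k$ be the edges at
$y$ pointing away from $v$, and take the rows $b_{yf_j}-b_{yf_0}$ for
$1\leq j\leq k$. Vectors are extended by zeros where necessary. There are
$|W_{ve}|-1$ rows in all.

\begin{lemma}\label{det}
Let $b$ be admissible for $d$. If a row $x$ is added to $R_{ve}(b)$, the
determinant is $\pm\, x\cdot\lambda_{ve}$, with a sign independent of $b$ and
$x$. In particular, if $d$ is nondegenerate then $R_{ve}(b)$ has full rank and
its kernel is spanned by $\lambda_{ve}$.
\end{lemma}

\begin{proof}
This is clear if $e$ leads to a leaf. Let it lead to a node $u$ with other
edges $f_0,\dots,f_k$. By induction and Laplace expansion, the block diagonal
matrix with blocks $R_{uf_j}(b)$, followed by rows $x_0,\dots,x_k$, has
determinant $\pm\det(x_i\cdot\lambda_{uf_j})_{i,j}$. For $x_0=x$ and
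$x_j=b_{uf_j}-b_{uf_0}$ the last determinant is
$\sum_j(x\cdot\lambda_{uf_j})\prod_{i\neq j}d_{uf_i}=x\cdot\lambda_{ve}$.
\end{proof}

Take a complex variable $z_w$ for each leaf, and for each node $v$ and edge
$e$ at $v$ a nonconstant monomial
\[
m_{ve}=\prod_{w\in W_{ve}}z_w^{p_{vew}}\,\ov z_w^{\,q_{vew}} .
\]
Put $a=p+q$ and $b=p-q$. If $z_w=|z_w|\theta_w$, then
$m_{ve}=|z|^{a_{ve}}\theta^{b_{ve}}$. The weighting $d$ defined by $b$ is the
\emph{polar weighting}. The weighting $d^*$ defined by $a$ is the \emph{radial
weighting}. It is positive, and so are its vectors $\lambda^*_{ve}$. For a
node $v$ and a vertex $x$, let $\ell_{vx}$ be the product of the radial
weights adjacent to, but not on, the path from $v$ to $x$. Thus
$\ell_{vv}=\prod_e d^*_{ve}$. Let $\ell_v$ be the vector of the $\ell_{vw}$
with $w$ a leaf. The \emph{$v$-degree} is defined by giving $z_w$ and
$\ov z_w$ degree $\ell_{vw}$. Each $m_{ve}$ has $v$-degree $\ell_{vv}$.

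\begin{defn}\label{mixed}
A system of \emph{mixed splice equations} has the form
\[
\Phi_{vi}=\sum_e c_{vie}\,m_{ve}+h_{vi}=0,
\qquad v\text{ a node},\quad 1\leq i\leq\delta_v-2,
\]
where
\begin{enumerate}
\item the polar weighting is nondegenerate;
\item for each internal edge $e=uv$ the radial edge determinant
$D_e=d^*_{ue}d^*_{ve}-\ell_{uv}$ is positive;
\item for each $v$ all maximal minors of the complex matrix $(c_{vie})_{i,e}$
are nonzero;
\item $h_{vi}$ is a convergent power series in $z,\ov z$ whose monomials have
$v$-degree greater than $\ell_{vv}$.
\end{enumerate}
They are equations \emph{for} a splice diagram if the polar weighting is a
signing of that diagram.
\end{defn}

For $q=0$ this is the definition of splice diagram equations in \cite{NW}.
Condition (3) says that the kernel $P_v\subset\C^{\delta_v}$ of $(c_{vie})$ is
a plane in which every nonzero vector has at most one zero coordinate. We call
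such planes \emph{generic}.

\begin{lemma}\label{exist}
Every system of exponents $b$ with nondegenerate weighting occurs as $p-q$ in
a system of mixed splice equations with all $h_{vi}=0$.
\end{lemma}

\begin{proof}
Choose $a_{ve}$ by induction on the size of the branch, with positive entries
satisfying $a_{vew}\geq|b_{vew}|$ and $a_{vew}\equiv b_{vew}\pmod 2$. If $e$
leads to a node $u$, take them so large that
$d^*_{ve}>\prod_{f\neq e}d^*_{uf}$. Multiplying the inequalities for the two
ends of $e$ gives $D_e>0$. Put $p=(a+b)/2$ and $q=(a-b)/2$, and take any
generic planes.
\end{proof}

\section{Constructing a manifold from a splice diagram}\label{model}

Fix a nondegenerate weighting $d$ and generic planes $P_v$. Write
$\T^W=(S^1)^W$. The torus $\T^{W_{ve}}$ carries the flow
$\theta\mapsto e^{it\lambda_{ve}}\theta$, which has no fixed points. Suppose
that for each node $v$ and edge $e$ at $v$ we have a smooth map
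$\mu_{ve}\colon\T^{W_{ve}}\to S^1$ with
\begin{equation}\label{homog}
\mu_{ve}(e^{it\lambda_{ve}}\theta)=e^{itd_{ve}}\mu_{ve}(\theta).
\end{equation}
The main example is $\mu_{ve}=\theta^{b_{ve}}$ with $b$ admissible for $d$.

For every branch we define a nonempty closed $1$-manifold
$C_{ve}\subset\T^{W_{ve}}$, invariant under the flow and oriented by it. If
$e$ leads to a leaf, then $C_{ve}=S^1$. Suppose it leads to a node $u$. By
\eqref{homog} the map $\mu_{uf}\colon C_{uf}\to S^1$ is a covering unless
$d_{uf}=0$, which happens for at most one $f$. Hence
\begin{equation}\label{subm}
(\mu_{uf})_{f\neq e}\colon\prod_{f\neq e}C_{uf}\longrightarrow
\T^{\delta_u-1}/S^1
\end{equation}
is a submersion, and therefore a fiber bundle. Here $S^1$ acts diagonally. The
line $P_u\cap\{x_e=0\}$ is spanned by a vector whose other coordinates are all
nonzero. Their phases give a point of $\T^{\delta_u-1}/S^1$, and $C_{ve}$ is
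the fiber over this point. It is invariant, since by \eqref{lambda} the flow
multiplies every $\mu_{uf}$ by the same number
$\exp(it\prod_{g\neq e}d_{ug})$.

For a node $v$, let $\Delta_v\subset\R^{\delta_v}$ be the standard simplex,
let $J_v=\T^{\delta_v}/S^1$, and put
\begin{align*}
S_v&=\{(r,[\varphi])\in\Delta_v\times J_v : (r_e\varphi_e)_e\in P_v\},\\
N_v&=\Big\{(r,\theta)\in\Delta_v\times\prod_eC_{ve} :
(r_e\mu_{ve}(\theta))_e\in P_v\Big\}.
\end{align*}
The surface $S_v$ is the projective line of $P_v$ with each of the $\delta_v$
points $x_e=0$ replaced by its circle of directions. The space $N_v$ is the
pullback to $S_v$ of the map $\prod_eC_{ve}\to J_v$, which is a fiber bundle
for the same reason as \eqref{subm}. So $N_v$ is a compact $3$-manifold. For
an edge $e=vu$, the part $r_e=0$ of its boundary is by definition
\[
C_{ve}\times C_{ue}\subset\T^n .
\]

\begin{defn}
The closed $3$-manifold $\Sigma$ is obtained from the disjoint union of the
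$N_v$ as follows. For each internal edge $e=uv$ we identify the two copies of
$C_{ve}\times C_{ue}$. For each edge $e$ from a node to a leaf $w$ we collapse
$S^1\times C_{we}$ onto $C_{we}$, and call the image $L_w$. If
$\mu_{ve}=\theta^{b_{ve}}$ we write $\Sigma=\Sigma(b,P)$.
\end{defn}

Each $L_w$ is an oriented link, and a collar gives it a neighborhood
$D^2\times C_{we}$, to which we give the product orientation. Every component
of $N_v$ maps onto $S_v$, so every component of $\Sigma$ meets every $L_w$.
Hence at most one orientation of $\Sigma$ agrees with these local ones, and it
is enough to compare orientations near the $L_w$. The existence of this
orientation of $\Sigma(b,P)$ will follow from Proposition \ref{linkprop}.

\begin{prop}\label{indep}
Let $b$ and $b'$ be admissible for the same nondegenerate weighting, and let
$P$ and $P'$ be any systems of generic planes. Then there is a homeomorphism
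$\Sigma(b,P)\to\Sigma(b',P')$ which preserves each oriented link $L_w$ and the
orientations near it.
\end{prop}

\begin{proof}
Suppose first that the $P_v$ and $\mu_{ve}$ depend smoothly on a parameter
$s\in[0,1]$, subject to \eqref{homog}. The maps used above are submersions for
each $s$, so the $C_{ve}$ and the $N_v$ form smooth fiber bundles over
$[0,1]$. Lift $\partial/\partial s$ to each family $C_{ve}$. This gives a lift
on the boundary of each family $N_v$, which we extend over the interior. The
resulting flows are product maps on each $C_{ve}\times C_{ue}$, so they respect
the gluing and the collapsing. They give a homeomorphism of the required kind
between the manifolds for $s=0$ and $s=1$.

Generic planes form a Zariski open subset of a complex Grassmannian, which is
connected. So we may assume $P=P'$. For fixed $d$ the equations \eqref{adm}
are independent of each other, so we may also assume that $b$ and $b'$ differ
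for only one pair $(v,e)$. The function $\theta^{b'_{ve}-b_{ve}}$ is invariant
under the flow. It therefore takes only finitely many values on $C_{ve}$.
Choose a smooth $g\colon S^1\to\R$ with $e^{ig(\alpha)}=\alpha$ at each of
these values $\alpha$, and put
\[
\mu^s_{ve}(\theta)=\theta^{b_{ve}}
\exp\big(is\,g(\theta^{b'_{ve}-b_{ve}})\big),
\]
leaving the other maps fixed. This family satisfies \eqref{homog}. The set
$C_{ve}$ is defined by the maps of smaller branches, so it does not depend on
$s$, and on it $\mu^1_{ve}=\theta^{b'_{ve}}$. The construction uses only the
restriction of $\mu_{ve}$ to $C_{ve}$. Hence the family goes from
$\Sigma(b,P)$ to $\Sigma(b',P)$.
\end{proof}

\section{The link of the mixed splice equations}\label{link}

Fix a system of mixed splice equations, with zero set $X\subset\C^n$. Where
$\Phi=(\Phi_{vi})$ is a submersion we orient $X$ by the complex orientations
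of $\C^n$ and $\C^{n-2}$. The link, which is the intersection of $X$ with a
small sphere about $0$, gets the boundary orientation. In this section we
prove the following.

\begin{prop}\label{linkprop}
The map $\Phi$ is a submersion at all points of $X-\{0\}$ near $0$. There is a
homeomorphism from $\Sigma(b,P)$ to the link of $X$ which takes $L_w$ to
$\{z_w=0\}$ and preserves the orientations near each $L_w$. If all $h_{vi}=0$,
it can be chosen equivariant for any finite subgroup of $\T^n$ whose elements
multiply the monomials at each node by a common factor.
\end{prop}

Let $e=uv$ be internal, and let $A_u$ and $A_v$ be the products of the radial
weights at $u$ and at $v$ which are not on $e$. Splitting the leaves as
$W_{ue}\sqcup W_{ve}$, we have
\begin{equation}\label{ell}
\ell_u=(A_u\lambda^*_{ue},\ d^*_{ue}\lambda^*_{ve}),\qquad
\ell_v=(d^*_{ve}\lambda^*_{ue},\ A_v\lambda^*_{ve}),
\end{equation}
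and $D_e=d^*_{ue}d^*_{ve}-A_uA_v>0$. So $\ell_u$ and $\ell_v$ span the same
plane as $(\lambda^*_{ue},0)$ and $(0,\lambda^*_{ve})$. The next lemma is
essentially \cite[Lemma 3.2]{NW}.

\begin{lemma}\label{degrees}
For distinct nodes $y,v$ and a leaf $w$ we have
$\ell_{vw}/\ell_{vy}\geq\ell_{yw}/\ell_{yy}$, with strict inequality exactly
when $w$ and $v$ lie in the same branch at $y$. Consequently the $m_{yf}$ with
$f$ pointing away from $v$ have $v$-degree $\ell_{vy}$, and all other
monomials of $\Phi_{yi}$ have larger $v$-degree.
\end{lemma}

\begin{proof}
Put $\gamma(y,v)=\ell_{vw}\ell_{yy}/(\ell_{vy}\ell_{yw})$. If $e=yv$ is an
edge, \eqref{ell} shows that $\gamma(y,v)$ is $d^*_{ye}d^*_{ve}/\ell_{yv}>1$
for $w\in W_{ye}$, and is $1$ otherwise. If $x$ lies between $y$ and $v$, then
$\ell_{yx}\ell_{xv}=\ell_{xx}\ell_{yv}$, so
$\gamma(y,v)=\gamma(y,x)\gamma(x,v)$. Now multiply along the path from $y$ to
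$v$.
\end{proof}

We will measure the size of the variables by the functions
\[
\tau_{ve}=\max_{w\in W_{ve}}|z_w|^{\ell_{vv}/\ell_{vw}},\qquad
\tau_v=\max_e\tau_{ve}.
\]

Let $\U^\circ\subset\C^n$ be the set of points with at most one zero
coordinate. We attach a boundary to it over the origin. For a node $v$, let
$Q_v$ be the set of unit vectors in $\U^\circ$ whose zero coordinate, if any,
belongs to a leaf adjacent to $v$. For an internal edge $e=uv$, let $Q_e$ be
the set of $\zeta\in(\C^*)^n$ with $(\log|\zeta_w|)_w$ orthogonal to $\ell_u$
and $\ell_v$. Consider the charts
\begin{align*}
U_v&=[0,\infty)\times Q_v, & z_w&=t^{\ell_{vw}}\zeta_w,\\
U_e&=[0,\infty)^2\times Q_e, & z_w&=s^{\ell_{uw}}t^{\ell_{vw}}\zeta_w .
\end{align*}
These formulas identify the interiors of the charts with open subsets of
$\U^\circ$. For $s>0$ and $\zeta\in Q_e$ there are a unique $\rho>0$ and unit
vector $\zeta'$ with $s^{\ell_u}\zeta=\rho^{\ell_v}\zeta'$. The map
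$(s,t,\zeta)\mapsto(\rho t,\zeta')$ is a diffeomorphism from
$\{s>0\}\subset U_e$ onto an open subset of $U_v$, and we identify these sets.
Likewise $\{t>0\}$ is identified with an open subset of $U_u$. The result is a
manifold with corners
\[
\U=\U^\circ\sqcup\bigsqcup_vQ_v\sqcup\bigsqcup_eQ_e ,
\]
with a smooth map $z\colon\U\to\C^n$ whose zero set is the boundary.

The space $\U$ is Hausdorff. Indeed, by Lemma \ref{degrees} the functions
$\tau_{yf}/\tau_y$ extend continuously to $\U$. For internal $f$ such a
function vanishes on the stratum $Q_v$, respectively $Q_e$, if the branch
$(y,f)$ contains $v$, respectively $e$, and is positive on it otherwise. So
these functions and $z$ separate points of different strata, while points of
the same stratum lie in a common chart.

By Lemma \ref{degrees} the functions $t^{-\ell_{vy}}\Phi_{yi}$ on $U_v$ and
$s^{-\ell_{uy}}t^{-\ell_{vy}}\Phi_{yi}$ on $U_e$ are smooth near the boundary.
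On overlaps they differ by positive smooth factors. Let $\ov X$ be their zero
set in the part of $\U$ where $\|z\|$ is small, together with
$X\cap\U^\circ$. On $Q_e$ the equations are obtained by dropping every
$h_{yi}$, and at every node the monomial pointing towards $e$. On $Q_v$ we
drop every $h_{yi}$, and at every node $y\neq v$ the monomial pointing towards
$v$.

\begin{lemma}\label{boundary}
Near $\partial\ov X=\ov X\cap\partial\U$, the equations cut out $\ov X$
transversally as a $4$-manifold with corners. The functions $t$ at points of
$Q_v$, $(s,t)$ at points of $Q_e$, and $(t,\zeta_w)$ at points of $Q_v$ with
$\zeta_w=0$, are parts of local coordinate systems on $\ov X$. There is a
continuous bijection $\partial\ov X\to\Sigma(b,P)$.
\end{lemma}

\begin{proof}
For any branch $(v,e)$, take the equations of the nodes $y$ in the branch, and
drop the $h_{yi}$ and the monomials pointing towards $v$. Let
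$E_{ve}\subset(\C^*)^{W_{ve}}$ be the set of solutions. Since $P_y$ is
generic, the equations at $y$ are linearly equivalent to binomials
$m_{yf_j}=\gamma_jm_{yf_0}$ with $\gamma_j\neq0$. Taking logarithms, the
system becomes
\begin{equation}\label{logs}
R_{ve}(a)\log|z|=\text{constant},\qquad
R_{ve}(b)\arg z\equiv\text{constant}\pmod{2\pi}.
\end{equation}
By Lemma \ref{det} both matrices have full rank. The first system defines a
line with direction $\lambda^*_{ve}$, and the second defines $C_{ve}$. So
$E_{ve}\cong\R_{>0}\times C_{ve}$, and it is cut out transversally. If $v$ is
a node, then $|m_{ve}|$ is a coordinate on the first factor because
$d^*_{ve}>0$.

The equations on $Q_e$ define $E_{ue}\times E_{ve}$ in $(\C^*)^n$. This set is
invariant under scaling by $s^{\ell_u}t^{\ell_v}$, and $Q_e$ is a slice for
that action. So the equations are transverse on $Q_e$, and by \eqref{ell}
taking phases identifies $\ov X\cap Q_e$ with $C_{ue}\times C_{ve}$.

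The equations on $Q_v$ from the nodes $y\neq v$ define $\prod_eE_{ve}$, with
$\C$ in place of $E_{ve}=\C^*$ when $e$ leads to a leaf. The remaining
equations say that $(m_{ve})_e\in P_v$. On its factor, $m_{ve}$ is a local
diffeomorphism to $\C$ unless $d_{ve}=0$ or $m_{ve}=0$. Each exception occurs
for at most one edge, and any $\delta_v-2$ columns of $(c_{vie})$ are
independent. So the equations are transverse, even if a vanishing coordinate
$\zeta_w$ is held fixed. By homogeneity the same holds on the slice $Q_v$.
This proves the first two assertions.

Send a point of $\ov X\cap Q_v$ without zero coordinates to $(r,\theta)$,
where $\theta$ is its vector of phases and $r\in\Delta_v$ is proportional to
$(|m_{ve}|)_e$. By the description of $E_{ve}$ this is a bijection onto the
interior of $N_v$. If $w$ is a leaf and $e=vw$, the points with $\zeta_w=0$
form $E_{we}/\R_{>0}=C_{we}=L_w$. Together with the identifications on the
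$Q_e$, we get a bijection $\partial\ov X\to\Sigma(b,P)$. It is continuous. For
$r$ extends continuously to the closure of the face $Q_v$, and so do all the
phases, except for $\theta_w$ at $\zeta_w=0$, where it is collapsed.
\end{proof}

Next we show that no part of $X$ near the origin has been lost. In the
holomorphic case this amounts to the description of the local tropicalization
in \cite{CPS1}.

\begin{lemma}\label{proper}
Every sequence in $X-\{0\}$ tending to $0$ has a subsequence which lies in
$\U^\circ$ and converges in $\U$.
\end{lemma}

\begin{proof}
We have $|m_{ve}|\leq\tau_{ve}$ and $h_{vi}=o(\tau_v)$. Pass to a subsequence
along which all $\tau_{ve}/\tau_v$ and $m_{ve}/\tau_v$ converge. Then the
limit of $(m_{ve}/\tau_v)_e$ lies in $P_v$. Say that $e$ is \emph{small at
$v$} if $\tau_{ve}/\tau_v\to0$. Put
$\rho_{ve}=\max_{w\in W_{ve}}|z_w|^{1/\lambda^*_{ve,w}}$. Call $(v,e)$
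\emph{balanced} if eventually $\rho_{ve}>0$ and
$|z_w|\asymp\rho_{ve}^{\lambda^*_{ve,w}}$ for all $w\in W_{ve}$, where
$\asymp$ means that the ratio stays between two positive constants. In that
case $|m_{ve}|\asymp\tau_{ve}$.

For an internal edge $e=uv$, \eqref{ell} gives
\begin{equation}\label{taurho}
\tau_{ve}=\rho_{ve}^{d^*_{ve}},\qquad
\max_{f\neq e}\tau_{vf}=\rho_{ue}^{A_v}.
\end{equation}
If $e$ were small at neither end, then $\rho_{ue}$ and $\rho_{ve}$ would be
eventually positive, with $\rho_{ue}^{A_v}=O(\rho_{ve}^{d^*_{ve}})$ and
$\rho_{ve}^{A_u}=O(\rho_{ue}^{d^*_{ue}})$. This gives $1=O(\rho_{ue}^{D_e})$,
which is false. So every internal edge is small at one end at least.

We claim that if an internal edge $e=uv$ is small at $u$, then $(v,e)$ is
balanced. We use induction on the size of this branch. Let $f$ be an edge
which is not small at $u$. There is such an edge, and $f\neq e$. Then $(u,f)$
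is balanced. This is trivial if $f$ leads to a leaf, and otherwise follows by
induction because $f$ is small at its other end. Hence the limit of
$(m_{uf}/\tau_u)_f$ is a nonzero vector of $P_u$ whose zero coordinates are
exactly the small edges. As $P_u$ is generic, $e$ is the only small edge at
$u$. So $|z_w|\asymp\tau_u^{\ell_{uw}/\ell_{uu}}$ for all $w\in W_{ve}$, and
the claim follows from \eqref{ell}.

Suppose that some $e=uv$ is small at both ends. Then both of its branches are
balanced, so $\log|z|$ stays within bounded distance of the span of $\ell_u$
and $\ell_v$. Thus the sequence lies in $U_e$, with $\zeta$ in a compact
subset of $Q_e$. By \eqref{ell} and \eqref{taurho} we have
$s^{D_e}\asymp\tau_{ve}/\tau_v\to0$ and $t^{D_e}\asymp\tau_{ue}/\tau_u\to0$. A
subsequence converges to a point of $Q_e$.

Otherwise, since there are more nodes than internal edges, there is a node $v$
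at which no internal edge is small. Every edge which is not small at $v$ gives
a balanced branch. As above, it follows that at most one edge is small at $v$,
and such an edge leads to a leaf. Write $z=t^{\ell_v}\zeta$ with
$\|\zeta\|=1$. Then $t^{\ell_{vv}}\asymp\tau_v\to0$, and all coordinates of
$\zeta$ except possibly the one of that leaf are bounded away from $0$. A
subsequence converges to a point of $Q_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linkprop}]
By Lemma \ref{proper}, any neighborhood of $\partial\ov X$ contains all points
of $X-\{0\}$ close enough to $0$. So the first assertion follows from Lemma
\ref{boundary}. Every point of $\partial\ov X$ is a limit of interior points
of $\ov X$, and $\U$ is metrizable, so Lemma \ref{proper} also shows that
$\partial\ov X$ is compact. Hence the bijection
$\partial\ov X\to\Sigma(b,P)$ is a homeomorphism.

Using the coordinates of Lemma \ref{boundary} and a partition of unity, choose
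a smooth vector field $\xi$ on $\ov X$ near the boundary which points strictly
inwards along every face and is tangent to every $\{\zeta_w=0\}$. Its flow
gives a homeomorphism from $\partial\ov X\times[0,\epsilon)$ onto a
neighborhood of the boundary. Near a point of $Q_v$ we have
$|\xi\zeta_w|\leq C|\zeta_w|$ for all $w$, and therefore
$\xi|z_w|^2\geq(c/t-2C)|z_w|^2$, with positive constants $c,C$. Near a point
of $Q_e$ the same holds with $c/s+c/t$ in place of $c/t$. So $\xi\|z\|^2>0$ at
interior points near the boundary. Each flow line thus meets a sufficiently
small sphere exactly once, and transversally. This gives the homeomorphism
onto the link. In the equivariant case the group acts on $\ov X$ and on
$\Sigma(b,P)$ by multiplying the phases, and we average $\xi$.

It remains to compare orientations along $z_w=0$. Let $e=vw$. Since $\Phi$ is
a submersion on the hyperplane $z_w=0$, the orientation of $X$ is the product
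of the complex orientation of $z_w$ and the orientation of $X\cap\{z_w=0\}$ as
a zero set in that hyperplane. After the rescaling used in the chart $U_v$,
the equations on the hyperplane converge with their derivatives to those of
$E_{we}$ as $t\to0$. In the coordinates $\log|z|+i\arg z$, the differential of
the latter is $R_{we}(a)\oplus R_{we}(b)$, up to a complex linear automorphism
of the target. Its kernel has the basis $\lambda^*_{we},\,i\lambda_{we}$. Add
the complex linear function $x\cdot\log z$ to the equations, with $x$ a
general real vector. By Lemma \ref{det} the Jacobian determinant becomes
$(x\cdot\lambda^*_{we})(x\cdot\lambda_{we})$, because the same sign occurs for
$a$ and for $b$. This is also the determinant of the added function on our
basis of the kernel, so the basis is positive. Its first vector points
outwards, and its second is the direction of the flow on $C_{we}$. So the link
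is oriented as $D^2\times C_{we}$.
\end{proof}

Propositions \ref{indep} and \ref{linkprop} have the following consequence,
which applies also to weightings that do not come from any manifold or
orbifold.

\begin{cor}\label{linkindep}
The oriented link of a system of mixed splice equations depends only on its
polar weighting. In particular, the link of a system of splice diagram
equations depends only on the splice diagram.
\end{cor}

\section{Proof of the First and Second Main Theorems}\label{cover}

Let $M$ be decomposed as in Section \ref{pre}, and orient all $F_v$ and $K_w$.
Write $H_{ve}=H_1(M_{ve})$. As $M$ is a rational homology sphere, each
$H_{ve}$ has rank one. For $e=uv$, Alexander duality shows that the linking
number pairs $H_{ve}\otimes\Q$ and $H_{ue}\otimes\Q$ nondegenerately. We first
extract a system of exponents from these groups; compare
\cite[Section 12]{NW}.

\begin{lemma}\label{homology}
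The classes $K_w$ with $w\in W_{ve}$ generate $H_{ve}$. Choose $b$ so that
\begin{equation}\label{fiber}
F_v=\sum_{w\in W_{ve}}b_{vew}K_w\quad\text{in }H_{ve},
\end{equation}
and let $d$ be its weighting. Then the rows of $R_{ve}(b)$ are a complete set
of relations for $H_{ve}$, the weighting $d$ is nondegenerate, and the
$|d_{ve}|$ are the weights of the splice diagram.
\end{lemma}

\begin{proof}
Let $e$ lead from $v$ to a node $u$ with other edges $f_0,\dots,f_k$. The base
of $M_u$ deformation retracts onto the union of the boundary circles of the
$f_j$ and $k$ disjoint arcs joining the circle of $f_0$ to the others. So
$M_{ve}$ retracts onto the union of the $M_{uf_j}$ and $k$ vertical annuli. By
Mayer--Vietoris, $H_{ve}$ is $\bigoplus_jH_{uf_j}$ modulo the relations which
identify the $k+1$ copies of $F_u$. Induction gives the generators and the
relations. As $H_{ve}$ has rank one, $R_{ve}(b)$ has full rank, so
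$\lambda_{ve}\neq0$ by Lemma \ref{det}. This holds for all branches, so $d$ is
nondegenerate. Finally, $H_{ve}/\langle F_v\rangle$ is presented by a square
matrix of determinant $\pm b_{ve}\cdot\lambda_{ve}=\pm d_{ve}$.
\end{proof}

By Lemma \ref{det}, the rule $K_w\mapsto\lambda_{ve,w}$ defines a nonzero
homomorphism $\phi_{ve}\colon H_{ve}\to\Z$. If $v$ is a node, then
$\phi_{ve}(F_v)=d_{ve}$.

\begin{lemma}\label{linking}
There is a rational number $\kappa\neq0$ such that
$\lk(x,y)=\kappa\,\phi_{ve}(x)\phi_{ue}(y)$ for every edge $e=uv$ and all
$x\in H_{ve}$, $y\in H_{ue}$. Two fibers of $M_v$ have linking number
$\kappa\prod_ed_{ve}$.
\end{lemma}

\begin{proof}
Since the groups have rank one, the formula holds for each edge with some
constant $\kappa_e\neq0$. Let $e\neq f$ be edges at a node $v$, and let
$x\in H_{ve}$ and $y\in H_{vf}$. By \eqref{lambda},
\[
\lk(x,y)=\kappa_e\,\phi_{ve}(x)\phi_{vf}(y)\prod_{g\neq e,f}d_{vg},
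\]
and by symmetry the same holds with $\kappa_f$. Taking for $e$ the edge of
weight zero, if there is one, we see that all edges at $v$ have the same
constant. As the tree is connected, all the constants agree. For the last
statement take $x=y=F_v$.
\end{proof}

\begin{lemma}\label{signs}
Given any signing of the splice diagram of $M$, the $F_v$ and $K_w$ can be
oriented so that $d$ is this signing and $\kappa>0$.
\end{lemma}

\begin{proof}
Change the orientations by signs $\eta_x$, one for each vertex $x$. Put
$\eta_e=\eta_u\eta_v$ for $e=uv$. Any choice of signs $\eta_e$ arises in this
way. Let $\sigma_{ve}$ be the product of the $\eta_g$ over the edges $g$ of
the branch $(v,e)$, including $e$, and let $\sigma$ be the product over all
edges. The exponent $b_{vew}$ is multiplied by $\eta_v\eta_w$. By induction,
$\lambda_{ve,w}$ is multiplied by $\sigma_{ve}\eta_v\eta_w$, and $d_{ve}$ by
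$\sigma_{ve}$. Applying Lemma \ref{linking} to knots $K_w,K_{w'}$ on opposite
sides of $e=uv$, we see that $\kappa$ is multiplied by
$\sigma_{ue}\sigma_{ve}\eta_e=\sigma$.

So we may assume $\kappa>0$, and then $d$ is a signing by Lemmas
\ref{homology} and \ref{linking}. Any other signing has the form
$\sigma'_{ve}d_{ve}$, where the $\sigma'_{ve}$ are signs whose product around
each node is $1$. (At a node with a zero weight we use that the sign on this
weight is arbitrary.) Put $\sigma'_{we}=1$ for leaves $w$, and take
$\eta_e=\sigma'_{ue}\sigma'_{ve}$. Grouping the factors by vertices gives
$\sigma_{ve}=\sigma'_{ve}$ and $\sigma=1$.
\end{proof}

Let $G=\Hom(H_1(M),S^1)$. If $w$ is a leaf with edge $e$, then $M$ is a Dehn
filling of $M_{we}$, so $H_1(M)$ is generated by the $K_{w'}$ with $w'\neq w$.
Thus $\chi\mapsto(\chi(K_w))_w$ embeds $G$ in $\T^n$, and it is still
injective when any one coordinate is forgotten. By \eqref{fiber}, $\chi$
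multiplies $\theta^{b_{ve}}$ by $\chi(F_v)$, which does not depend on $e$. So
$G$ acts on $\Sigma(b,P)$, and the action is free.

\begin{prop}\label{coverprop}
Let $b$ satisfy \eqref{fiber} and suppose that $\kappa>0$. There is a
homeomorphism $M\to\Sigma(b,P)/G$ taking each oriented knot $K_w$ to $L_w/G$,
and $\Sigma(b,P)\to M$ is the universal abelian cover.
\end{prop}

\begin{proof}
Let $Y$ be one of the tori $T_e$, or the piece $M_v$ of a node. Since
$H_2(M)=0$ and $H_2(M,M-Y)\cong H^1(Y)$, there is an exact sequence
\[
0\to H^1(Y)\to H_1(M-Y)\to H_1(M)\to0 .
\]
The value of a class of $H^1(Y)$ on $y\in H_1(Y)$ is the linking number of $y$
with the image of that class. Put $G(Y)=\Hom(H_1(M-Y),S^1)$, regarded as a
subgroup of $\T^n$ by evaluation on the $K_w$. Dualizing the sequence gives an
isomorphism
\begin{equation}\label{duality}
H_1(Y;\R)/H_1(Y)\longrightarrow G(Y)/G,\qquad
y\longmapsto\big(\exp2\pi i\lk(y,K_w)\big)_w ,
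\end{equation}
which is compatible with the inclusions $T_e\subset M_v$.

By \eqref{logs} and Lemma \ref{homology}, $C_{ve}$ is a coset of
$\Hom(H_{ve},S^1)$ in $\T^{W_{ve}}$. So $\prod_eC_{ve}$ is a coset of
$G(M_v)$, and $C_{ue}\times C_{ve}$ is a coset of $G(T_e)$. Let $B_v$ and
$B_e$ be their quotients by $G$. By \eqref{duality} these are connected tori,
and we may identify
\[
H_1(B_v)=H_1(M_v),\qquad H_1(B_e)=H_1(T_e),
\]
compatibly with $B_e\subset B_v$ and $T_e\subset M_v$.

Now $N_v/G$ is the pullback to $S_v$ of the affine map $B_v\to J_v$ given by
the $\theta^{b_{ve}}$. Let $F_v^e$ be a fiber pushed into $M_{ve}$. By
\eqref{fiber} and \eqref{duality}, this map induces on homology
\[
H_1(M_v)\to H_1(J_v)=\Z^{\delta_v}/\Z(1,\dots,1),\qquad
y\mapsto\big(\lk(y,F_v^e)\big)_e .
\]
Write $M_v=S\times S^1$. The difference $\lk(y,F^e_v)-\lk(y,F^f_v)$ is the
intersection number of $y$ with a vertical annulus from $T_f$ to $T_e$. So the
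map kills the fiber and, for one of the two orientations of $S$, sends the
boundary circle of $S$ at each $e$ to the basis vector of $e$. The map
$S_v\to J_v$ has the same effect on boundary circles, for one of the two
orientations of $S_v$. Choose a diffeomorphism $S\to S_v$ which respects these
orientations and the labels of the boundary circles. The splitting
$H_1(M_v)=H_1(S)\oplus\Z$ gives a splitting $B_v\cong J_v\times S^1$, and
hence $N_v/G\cong S_v\times S^1$. We obtain a diffeomorphism
$\psi_v\colon M_v\to N_v/G$ whose composite with $N_v/G\to B_v$ is the
identity on $H_1$.

The map $\psi_v$ takes $T_e$ to $B_e$. Since $H_1(T_e)\to H_1(M_v)$ is
injective, this restriction is also the identity on $H_1$. For an internal
edge $e=uv$ the restrictions of $\psi_u$ and $\psi_v$ to $T_e$ are therefore
isotopic, and after a change in a collar they agree.

Let $w$ be a leaf with edge $e$. Using an invariant collar, we may replace the
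collapsing of $S^1\times C_{we}$ by attaching $D^2\times C_{we}$. The group
$G$ acts freely on $C_{we}$, and $C_{we}/G$ is connected, being a quotient of
$B_e$. So $(D^2\times C_{we})/G$ is a solid torus with meridian the image of
$S^1\times\{\mathrm{pt}\}$. The positive meridian of $M_w$ links $K_w$ once
and the other $K_{w'}$ not at all. By \eqref{duality} it goes to this oriented
circle. So our homeomorphism extends over $M_w$, taking core to core. A
longitude of $M_w$ parallel to $K_w$ has linking numbers $\kappa\lambda_{we}$
with the other $K_{w'}$, by Lemma \ref{linking}. As $\kappa>0$, its image runs
in the positive direction along $C_{we}/G$. Hence the extension preserves the
orientations of the core and of the solid torus. This gives the homeomorphism
$M\to\Sigma(b,P)/G$.

Thus $\Sigma(b,P)\to M$ is a covering with abelian group $G$ of order
$|H_1(M)|$, and it remains to see that it is connected. The group $G$ permutes
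the components transitively, so they all have the same stabilizer. The
character $\chi_w=\exp2\pi i\lk(K_w,\cdot\,)$ acts on $L_w=C_{we}$ as the flow
at time $2\pi\kappa$. It preserves each component of $L_w$, and so lies in the
stabilizer. The $\chi_w$ generate $G$, because the $K_w$ generate $H_1(M)$ and
the linking form is nonsingular. Hence there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $d$ be any signing of $\Gamma(M)$. By Lemma \ref{signs} there are
orientations with $\kappa>0$ for which a solution $b$ of \eqref{fiber} is
admissible for $d$. Lemma \ref{exist} gives polynomial mixed splice equations
with $p-q=b$. By Propositions \ref{linkprop} and \ref{coverprop} their link is
$\wt M$, and $G$ acts freely on it with quotient $M$. By Corollary
\ref{linkindep}, every other system with polar weighting $d$ has the same
link.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
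For a singularity link all weights, signs and edge determinants of $\Gamma(M)$
are positive, see \cite{NW} and \cite[Theorem 1]{Ped}. Its splice diagram
equations are therefore mixed splice equations for $\Gamma(M)$, with $q=0$ and
$d=d^*$. Theorem \ref{thm2} applies to them.
\end{proof}

\section{Proof of the Third Main Theorem}\label{converse}

If $M$ and $M'$ have the same splice diagram, use Lemma \ref{signs} to realize
the same signing for both. Propositions \ref{coverprop} and \ref{indep} then
give the required homeomorphism.

Conversely, let $\Psi\colon\wt M\to\wt M'$ be as in the theorem. We may assume
that it matches the preimages of the solid tori $M_w$. The remainder of
$\wt M$ is cut by the preimages of the internal tori into circle bundles over
bounded orientable surfaces of negative Euler characteristic. Since the
decomposition of $M$ is reduced, the fibers of adjacent bundles are not
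isotopic. Such a decomposition, and the fibration of each of its pieces, are
unique up to isotopy \cite{Wal}. So we may assume that $\Psi$ takes pieces to
pieces, and that it preserves the class of the fiber up to sign on the
boundary tori of each piece.

\emph{The tree.} A piece over a vertex $x$ is adjacent to pieces over all the
neighbors of $x$. So the least number of tori one must cross to get from this
piece to the preimage of $K_w$ is the distance from $x$ to $w$ in the tree. A
vertex of a tree is determined by its distances to the leaves. Hence two
pieces lie over the same vertex if and only if their images under $\Psi$ do.
So $\Psi$ induces an isomorphism of the trees, which we use to identify them.

\emph{The fibers.} For a piece $\wt x$ of $\wt M$, let $\eta(\wt x)=\pm1$
record whether $\Psi$ preserves the lifted orientation of its fiber, or of its
positive meridian if it is a solid torus. For solid tori $\eta=1$. On a torus
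over $T_e$, the lifted curves from the two sides have a nonzero intersection
number, whose sign is the same as on $T_e$. So for adjacent pieces the product
$\eta(\wt u)\eta(\wt v)$ depends only on the edge $e$. Following a path to a
leaf, we see that $\eta(\wt v)$ depends only on $v$. After reorienting the
fibers $F'_v$ we may assume that $\eta=1$ everywhere.

The number of components of the preimage of $F_v$ is the Euler characteristic
of the base of the preimage of $M_v$, divided by $2-\delta_v$. It is therefore
the same for $M$ and $M'$. When $F_v$ lies on $T_e$, these components are
evenly distributed among the tori over $T_e$. So in the homology of the
preimage of $M_{ve}$, the map $\Psi$ takes the transfer of $F_v$ to the
transfer of $F_v'$. By hypothesis it does the same for the $K_w$.

\emph{The decorations.} Let $b,d,\kappa$ and $b',d',\kappa'$ be the data of
Section \ref{cover} for these orientations. Transfer is injective on rational
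homology, so \eqref{fiber} implies $F'_v=\sum_wb_{vew}K'_w$ in
$H'_{ve}\otimes\Q$. Applying $\phi'_{ve}$ gives
$d'_{ve}=b_{ve}\cdot\lambda'_{ve}$. Thus $b$ is admissible for $d'$, and so
$d=d'$.

Finally, take a leaf $w$ with edge $e$, and a leaf $w'$ with
$\lambda_{we,w'}\neq0$. The preimages of $K_w$ and $K_{w'}$ are rationally
null homologous. Lifting a rational chain bounded by $K_w$ shows that their
linking number is $|H_1(M)|\,\kappa\lambda_{we,w'}$. This number is preserved
by $\Psi$, so $\kappa$ and $\kappa'$ have the same sign. By Lemmas
\ref{homology} and \ref{linking} the two splice diagrams have the same weights
and the same signs. \qed

\section{Proof of the Fourth Main Theorem}\label{examples}

We write $(p,q,r\mid r',p',q')$ for the following diagram, with both signs
positive.
\[
\xymatrix@R=8pt@C=36pt@M=0pt{
\circ&&&&\circ\\
&\circ\ar@{-}[ul]_(.3){p}\ar@{-}[dl]^(.3){q}\ar@{-}[rr]^(.2){r}^(.8){r'}
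&&\circ\ar@{-}[ur]^(.3){p'}\ar@{-}[dr]_(.3){q'}&\\
\circ&&&&\circ}
\]
The left node is $v$, the right node is $u$, and $e$ is the edge between them.

\begin{proof}[Proof of part \textup{(a)}]
Let $M$ be the integer homology sphere with diagram $(2,3,1\mid37,2,3)$, which
is the one in Wahl's question. Its plumbing graph has adjacent nodes of
weights $-7$ and $-1$, each joined to one vertex of weight $-2$ and one of
weight $-3$. The graph is negative definite. Suppose that $M$ is the link of
an isolated complete intersection $(X,0)$, with maximal ideal $\m$. Then $X$
is normal and Gorenstein. Its minimal good resolution has the graph just
described, since the oriented link determines that graph \cite{Neu81}. We show
that $X$ has embedding dimension at least $7$ and multiplicity at most $24$.
This is a contradiction, because a complete intersection of embedding
codimension at least $5$ has multiplicity at least $2^5$.

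Blowing down three times gives a resolution $\wt X$ with three exceptional
curves. One is a rational curve $E$ with an ordinary cusp and $E^2=-1$. The
others are smooth rational curves $A,B$ with $A^2=-2$ and $B^2=-3$, meeting
$E$ transversally at distinct smooth points $x_A,x_B$. Put
\[
Z_k=kE+\lceil k/2\rceil A+\lceil k/3\rceil B,\qquad
\mathcal L_k=\OO_E(-Z_k).
\]
Let $\F_k$ be the ideal of functions vanishing to order at least $k$ along
$E$. The divisor of a function has intersection zero with $A$ and $B$, so
$\F_k=H^0(\OO_{\wt X}(-Z_k))$, and $\F_k/\F_{k+1}$ injects into
$H^0(\mathcal L_k)$. The degrees of $\mathcal L_1,\dots,\mathcal L_{12}$ are
\[
-1,\ 0,\ 0,\ 0,\ 0,\ 1,\ 0,\ 1,\ 1,\ 1,\ 1,\ 2 .
\]

By adjunction the canonical divisor $K$ is numerically $-Z_8$, and as $X$ is
Gorenstein it is linearly equivalent to $-Z_8$. Since $Z_8-E=Z_7$, we get
$\mathcal L_7=\omega_E=\OO_E$. Writing $\Pic(E)$ additively, we have
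\[
\mathcal L_4=2\mathcal L_2,\quad
\mathcal L_5=\mathcal L_2+\mathcal L_3,\quad
\mathcal L_7=2\mathcal L_2+\mathcal L_3,\quad
3\mathcal L_2-2\mathcal L_3=x_A-x_B .
\]
So $\mathcal L_3=-2\mathcal L_2$, $\mathcal L_5=-\mathcal L_2$ and
$7\mathcal L_2=x_A-x_B\neq0$. The group $\Pic^0(E)\cong\C$ has no torsion.
Hence $\mathcal L_2,\dots,\mathcal L_5$ are all nontrivial and have no
sections. It follows that $\m=\F_6$.

The local vanishing theorem \cite{Sak} says that
$H^1(\OO_{\wt X}(K+\lceil D\rceil))=0$ for any $\Q$-divisor $D$ of nonnegative
degree on all exceptional curves. For $k\geq7$ it applies to
$D=-(k-7)(E+\frac12A+\frac13B)$, for which $K+\lceil D\rceil=-Z_k-E$. So
$\F_k/\F_{k+1}=H^0(\mathcal L_k)$ for $k\geq7$. This space has dimension $1$
for $7\leq k\leq11$ and dimension $2$ for $k=12$. Let
$j=\dim\F_6/\F_7$, which is $0$ or $1$. Then $\dim\m/\F_{13}=j+7$, while the
image of $\m^2$ in this space has dimension at most $j$. So
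$\dim\m/\m^2\geq7$.

A line bundle of degree $2$ on $E$ has two sections without common zeros. Lift
two such sections of $\mathcal L_{12}$ to $f,g\in\F_{12}$. They generate
$\OO_{\wt X}(-Z_{12})$ along $E$. They also generate it along $A$ and $B$,
since it is trivial on these curves and they meet $E$. So the ideal $(f,g)$ is
$\m$-primary of multiplicity $-Z_{12}^2=24$, and the multiplicity of $\m$ is
at most $24$.
\end{proof}

By Theorem \ref{thm2}, the same manifold is the link of the real singularity
\[
z_1^2+z_2^3+z_3\ov z_4=0,\qquad z_3^2+z_4^3+z_1z_2^{17}=0 ,
\]
whose polar weighting is $(2,3,1\mid37,2,3)$ and whose radial weighting is
$(2,3,5\mid37,2,3)$.

\begin{proof}[Proof of part \textup{(b)}]
Let $M$ be given by the plumbing graph with adjacent nodes of weights $-1$ and
$-8$, where the first carries the strings $(-2)$ and $(-4,-2)$, and the second
carries $(-2,-2)$ and $(-2,-2,-2,-2)$. The two halves have determinants $3$
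and $98$, and the graph is negative definite with determinant
$3\cdot98-14\cdot15=84$. Its splice diagram is $(2,7,98\mid3,3,5)$. The
semigroup condition fails, because $3$ is not in the semigroup generated by
$2$ and $7$.

The diagram $(3,4,84\mid3,3,5)$ has positive edge determinant, and it has the
splice diagram equations
\[
z_1^3+z_2^4+z_4^{28}=0,\qquad z_3^3+z_4^5-z_2=0 .
\]
Eliminating $z_2$ gives the hypersurface in the theorem. By Propositions
\ref{linkprop} and \ref{coverprop} it is enough to show that the two diagrams
give the same manifold $\Sigma$.

Both have the form $(p,q,7pq\mid3,3,5)$, with $p,q$ coprime and
$(p-1)(q-1)=6$. Use the same planes for both. Each of $C_{ue}$ and $C_{ve}$ is
a single orbit of period $2\pi$. Parametrize $C_{ue}$ along its flow by
$\sigma\in S^1$, so that $\mu_{ue}=\sigma^3$. This identifies the right halves
of the two manifolds, including their boundaries $C_{ue}\times C_{ve}$.

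Let $e^{it}\in S^1$ act on the left half by multiplying the two leaf
coordinates by $e^{7qit}$ and $e^{7pit}$, and by the flow on $C_{ve}$. This is
well defined, since all three maps $\mu_{vf}$ are multiplied by $e^{7pqit}$.
The projection to $C_{ve}$ is equivariant, so the left half is the product of
$S^1$ and the fiber over a point $\theta_0$. This fiber is an affine curve
$z_1^p+z_2^q=\text{constant}\neq0$, up to scaling the variables, compactified
by the circle $C_{ue}$ at infinity. It has genus $(p-1)(q-1)/2=3$. The product
is attached to the right half by
$(\sigma,e^{it})\mapsto(e^{7it}\sigma,\,e^{it\lambda_{ve}}\theta_0)$. This
description is the same for $(p,q)=(2,7)$ and for $(p,q)=(3,4)$.
\end{proof}

\end{document}
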